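\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Kb}{\overline{K}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Prob}{Prob}

\title{\sffamily\bfseries Doubly exponential lower bounds for arboreal images of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational map over a number field $K$, let $\alpha\in\PP(K)$ have infinite backward orbit, and let $D_N(f,\alpha)$ be the degree of $K(f^{-N}(\alpha))/K$. When $f$ is post-critically infinite these degrees are expected to be doubly exponential in $N$. For arbitrary $\alpha$, the unconditional lower bounds available so far are exponential.

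We prove unconditionally that, for every such $\alpha$, there is $c>0$ with
$$D_N(f,\alpha)\geq \exp(\exp(cN))$$
for infinitely many $N$, provided the iterated monodromy group of $f$ has infinitely generated abelianization. This covers all post-critically infinite quadratic maps, and all maps of any degree with simple critical points and no critical orbit relation.

We also show that $D_N(f,\alpha)$ is at least the exponential of a power of the corresponding degree modulo a single prime. This gives the doubly exponential bound for all large $N$ for a class of rational maps containing the post-critically infinite unicritical polynomials.
\end{abstract}

\section{Introduction}
Let $K$ be a number field, let $f\in K(x)$ have degree $d\geq 2$, and let $\alpha\in\PP(K)$. We write $f^N$ for the $N$-th iterate and put
$$K_N(f,\alpha):=K(f^{-N}(\alpha)),\qquad G_N(f,\alpha):=\Gal(K_N(f,\alpha)/K),\qquad D_N(f,\alpha):=\#G_N(f,\alpha).$$
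The union of these fields is $K_\infty(f,\alpha)$. Its Galois group acts on the rooted tree whose $N$-th level is $f^{-N}(\alpha)$, so $\log D_N(f,\alpha)=O(d^N)$. The pair $(f,\alpha)$ is \emph{exceptional} if the backward orbit of $\alpha$ is finite.

Suppose that the pair is not exceptional and that $f$ is \emph{post-critically infinite}, meaning that some critical point has an infinite orbit. Then the upper bound is believed to be close to the truth. In degree $2$ this is made precise by Jones' finite index conjecture \cite[Conjecture 3.11]{Jones}. In general, a conjecture of Leung and Petsche \cite[Conjecture 2]{LP} predicts that $\log D_N(f,\alpha)\geq cd^N$ for some $c>0$ and infinitely many $N$. Doubly exponential growth is known for particular families of pairs, beginning with Odoni \cite{Odoni} and Stoll \cite{Stoll}. It is known in further cases under the conjectures of $abc$ and Vojta, together with irreducibility assumptions on the iterates \cite{GNT,BT}.

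Much less is known without assumptions. Pagano \cite{Pagano} raised the problem of bounding $D_N(f,\alpha)$ from below for every $\alpha$. He obtained $D_N(f,\alpha)\gg\exp(cN)$ for post-critically infinite unicritical polynomials and, under GRH, for post-critically finite polynomials. For all non-exceptional pairs one can deduce $D_N(f,\alpha)\gg d^N/N$ from a theorem of Baker \cite{Baker}, by which a field of degree $D$ contains $O(D\log 2D)$ points of canonical height at most $c/D$. Ferraguti--Pagano \cite{FP} and Ji--Song--Xie \cite{JSX} have recently determined when $K_\infty(f,\alpha)/K$ is abelian.

In this paper we obtain doubly exponential bounds for every base point. Our hypothesis concerns only the geometry of $f$.

\begin{definition}
Let $t$ be transcendental and let $\mathcal{L}:=\bigcup_N\Kb(f^{-N}(t))$. We say that $f$ has \emph{infinite rank} if, for some prime $q$, the field $\mathcal{L}$ contains infinitely many cyclic extensions of $\Kb(t)$ of degree $q$.
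\end{definition}

Equivalently, the abelianization of the iterated monodromy group $\Gal(\mathcal{L}/\Kb(t))$ is not topologically finitely generated. Such a map is post-critically infinite. By Proposition \ref{examples}, the following maps have infinite rank.
\begin{enumerate}
\item[(a)] Every post-critically infinite map with exactly two critical points. In particular, every post-critically infinite map of degree $2$.
\item[(b)] Every map having a critical point $\gamma$ of even local degree and with infinite orbit, such that $f^n(\gamma)\neq f^n(\gamma')$ for all $n$ and all other critical points $\gamma'$ of even local degree.
\item[(c)] Every $f\in K(x^\nu)$, with $\nu\geq2$, such that $\infty$ is periodic and $0$ has infinite orbit.
\end{enumerate}
Case (b) is the generic situation in each degree.

\begin{theorem}\label{main}
Let $f\in K(x)$ have infinite rank and let $(f,\alpha)$ be non-exceptional. There is $c>0$ such that
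$$D_N(f,\alpha)\geq\exp(\exp(cN))$$
for infinitely many $N$. More precisely, there is $C>0$ such that each interval $[m,Cd^m]$ with $m\geq C$ contains such an $N$.
\end{theorem}

For a prime $\p$ of good reduction, let $r_N(f,\alpha,\p)$ be the degree of $\F_\p(\bar f^{-N}(\bar\alpha))$ over the residue field $\F_\p$. The unconditional theorem of \cite{Pagano} comes from the inequality $D_N(f,\alpha)\geq r_N(f,\alpha,\p)$, and that paper asks for a way to combine several primes. It turns out that one prime already yields an additional exponential.

\begin{theorem}\label{amplify}
Let $f\in K(x)$ have infinite rank. For all but finitely many primes $\p$ of $K$ and every $\alpha\in\PP(K)$, there is $c>0$ such that, for all $N$,
$$D_N(f,\alpha)\geq c\cdot\exp\big(r_N(f,\alpha,\p)^{c}\big).$$
\end{theorem}

For the maps in (c) we can exhibit primes at which $r_N$ grows exponentially.

\begin{theorem}\label{all}
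Let $\nu\geq2$ and $f\in K(x^\nu)$. Suppose that $\infty$ is periodic, that $0$ has infinite orbit, and that $(f,\alpha)$ is non-exceptional. There is $c>0$ such that
$$D_N(f,\alpha)\geq\exp(\exp(cN))$$
for all sufficiently large $N$.
\end{theorem}

Theorem \ref{all} applies, after a change of coordinate, to each post-critically infinite quadratic map with a periodic critical point. It also applies to every pair covered by \cite[Theorem 1.3]{Pagano}, where it establishes the conjectured type of growth.

These results fall short of the full expectation in three ways. The constant $c$ is far from $\log d$. Theorem \ref{main} does not reach every level, because for general $f$ we only know that $r_N$ grows at least linearly. Finally, we say nothing about post-critically infinite maps that do not have infinite rank.

\subsection{Outline of the proofs}
The usual way to show that an arboreal group is large is to find new ramified primes, and this is where diophantine conjectures enter. We work instead with one unramified prime $\p$.

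Modulo $\p$ all critical orbits are finite. So two Kummer extensions in the tower that are distinct in characteristic $0$ have the same reduction; for quadratic polynomials such relations go back to Pink \cite{Pink}. We obtain a function $\varphi$ such that, for each vertex $v$ of the tree, $\varphi(v)$ is congruent to $1$ modulo all primes above $\p$ and acquires a $q$-th root a bounded number of levels below $v$ (Proposition \ref{phi}). Modulo a prime $\fP$ above $\p$, these roots are $q$-th roots of unity. An auxiliary function shows that, as $\fP$ varies, these roots of unity cannot be strongly biased (Proposition \ref{unbiased}).

Now suppose that, for many $\fP$, a power of Frobenius fixes a vertex $\beta$ and moves one of its children. If many of the roots below $\beta$ lay in a small field, this power of Frobenius could act on them in only a few ways. Since it preserves their residues, they would be biased. So there are many independent Kummer characters below $\beta$. We use them to show that a Sylow subgroup has derived length at least linear in the depth, which forces its order to be doubly exponential (Proposition \ref{engine}).

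Playing Frobenius congruences against points of small height is an idea found in \cite{AD} and, in dynamics, in \cite{FP,JSX}. Proposition \ref{unbiased} is an elementary quantitative substitute for non-archimedean equidistribution \cite{CL}; the basis of products of iterates in its proof is also used in \cite{Mello}. Double commutators are a standard device in the theory of branch groups \cite{Grigorchuk}, and the passage from derived length to order is due to P.~Hall \cite{Hall}.

\section{Proof of Theorem \ref{main}}
Let $P_f$ be the set of points $f^n(\gamma)$ with $\gamma$ critical and $n\geq1$. We write $h$ for the absolute logarithmic Weil height and $\hat h$ for the canonical height of $f$. Thus $\hat h=h+O(1)$, $\hat h\circ f=d\hat h$, and $\hat h$ is positive exactly at the points with infinite orbit \cite[Chapter 3]{Sil07}.

For $\delta\in\Kb(t)^*$ put $(f_*\delta)(t):=\prod_{f(x)=t}\delta(x)$. Its divisor is the push-forward of the divisor of $\delta$. For a prime $q$, let $\mathcal{M}_q\subseteq\mathrm{Div}(\PP_{\Kb})\otimes\F_q$ consist of the classes of the divisors of those $\delta$ that are $q$-th powers in $\mathcal{L}$. This space is stable under $f_*$. Its elements are supported on $P_f$, since $\mathcal{L}/\Kb(t)$ is unramified elsewhere. By Kummer theory, $f$ has infinite rank if and only if some $\mathcal{M}_q$ is infinite. In that case $q\leq d$, since $q$ divides the order of a group of automorphisms of a finite $d$-ary tree.

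\begin{proposition}\label{examples}
The maps listed under \textup{(a)}, \textup{(b)} and \textup{(c)} have infinite rank.
\end{proposition}
\begin{proof}
In case (b), let $R$ be the ramification divisor of $f$. The discriminant of the equation $f(x)=t$ shows that $f_*R\in\mathcal{M}_2$. The point $f^n(\gamma)$ has odd coefficient in $f^n_*R$, so $\mathcal{M}_2$ is infinite.

Next let $f(x)=F(x^\nu)$ and $q\mid\nu$. The product of the roots of $F(z)=t$ is a $\nu$-th power in $\mathcal{L}$ and has divisor $[f(0)]-[f(\infty)]$. Hence $[f^n(0)]-[f^n(\infty)]\in\mathcal{M}_q$ for all $n\geq1$. This settles (c).

In case (a) we may conjugate so that $\nu=d$ and $\deg F=1$. We are done unless $f^n(0)=f^n(\infty)$ for some $n$. Take the least such $n$; then $n\geq2$, and both orbits are infinite. Put $a:=f^{n-1}(0)$. We have $a\neq0,\infty$ and $f^{n-1}(\infty)=\zeta a$ with $\zeta^d=1\neq\zeta$. Let $q$ divide the order of $\zeta$, and let $f(x)=t$. Since $[a]-[\zeta a]\in\mathcal{M}_q$ and every $\eta x$ with $\eta^d=1$ is a preimage of $t$, all the functions $(x-\eta a)/(x-\eta\zeta a)$ are $q$-th powers in $\mathcal{L}$. Grouping the $\eta$ into cosets of $\langle\zeta\rangle$, we see that $x^d-a^d=F^{-1}(t)-a^d$ is a $q$-th power as well. Its divisor is $[f^n(\infty)]-[f(\infty)]$, which has infinitely many push-forwards.
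\end{proof}

From now on $f$ has infinite rank, and $q$ is a prime with $\mathcal{M}_q$ infinite. Enlarging $K$ does not increase $D_N$. So, after conjugating, we may assume that $K$ contains the $q$-th roots of unity, that the critical points are $K$-rational, and that $\infty\in P_f$. If $\p$ is a prime of good reduction and of residue characteristic greater than $d$, then $\bar f$ is separable and $P_{\bar f}$ is the reduction of $P_f$. In particular $P_{\bar f}\subseteq\PP(\F_\p)$.

\begin{proposition}\label{phi}
After a finite extension of $K$ depending only on $f$, the following holds for all but finitely many primes $\p$. The map $f$ has good reduction, the residue characteristic exceeds $d$, and there are $\varphi\in K(t)^*$ and $J\geq1$ with these properties.
\begin{enumerate}
\item[\textup{(1)}] $\varphi$ is a $q$-th power in $K(f^{-J}(t))$.
\item[\textup{(2)}] If $\fP$ is a prime of $\Kb$ above $\p$ and the reduction of $x\in\PP(\Kb)$ is not in $P_{\bar f}$, then $\varphi(x)\equiv1 \bmod \fP$.
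\item[\textup{(3)}] For $n\geq0$ let $B_n$ be generated over $\Kb$ by $f^{-n}(t)$ and by the $q$-th roots of all $\varphi(x')$ with $x'\in f^{-j}(t)$ and $j<n$. The elements $\varphi(x)$, for $x\in f^{-n}(t)$, are linearly independent in $B_n^*/B_n^{*q}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The divisors modulo $q$ supported on $P_f$ form a finitely generated module over the polynomial ring $\F_q[f_*]$. Its torsion submodule is finite, so $\mathcal{M}_q$ contains a non-torsion element $b$. Lift $b$ to a divisor of degree $0$ supported on $P_f$, and let $\delta$ be a function with this divisor. Enlarge $K$ so that $\delta$ lies in $K(t)$ and is a $q$-th power in some $K(f^{-j_0}(t))$. Let $\p$ be a prime of residue characteristic greater than $d$ at which $f$ and $\delta$ have good reduction.

The functions $\bar f_*^{\,s}\bar\delta\in\F_\p(t)$ have bounded degree, so they form an eventually periodic sequence, say of period $s_0$. For $s$ large put
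$$\varphi:=f_*^{s+s_0}\delta\,/\,f_*^{s}\delta .$$
Then (1) holds with $J:=j_0+s+s_0$. If $\bar x\notin P_{\bar f}$, no iterated preimage of $\bar x$ is a zero or a pole of $\bar\delta$. Hence $(f_*^i\delta)(x)$ reduces to $(\bar f_*^{\,i}\bar\delta)(\bar x)\neq0,\infty$ for all $i$. This gives (2).

Let $Z_s$ be the support of the divisor of $\varphi$ modulo $q$, that is, of the non-torsion element $f_*^s(f_*^{s_0}-1)b$. We have $Z_{s+1}\subseteq f(Z_s)$, so for all large $s$ the map $f$ is a bijection from $Z_s$ to $Z_{s+1}$. Also $Z_s$ contains a point with infinite orbit. We may therefore take $s$ so large that all iterates of $f$ are injective on $Z_s$, and that a point $z\in Z_s$ of maximal canonical height satisfies $\hat h(z)>\hat h(\gamma)$ for all critical points $\gamma$.

The extension $B_n/\Kb(t)$ can ramify only above the points $f^j(\gamma)$ with $j\leq n$ and the sets $f^j(Z_s)$ with $j<n$. Comparing canonical heights shows that it is unramified above $f^n(z)$. At a place above $f^n(z)$, the functions $x\in f^{-n}(t)$ take as values the $d^n$ distinct points of $f^{-n}(f^n(z))$, and only $z$ among them lies in $Z_s$. So the valuation of $\varphi(x)$ is prime to $q$ for exactly one $x$, namely the one with value $z$. Each $x$ takes the value $z$ at some place, and (3) follows.
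\end{proof}

These properties persist when $K$ is enlarged and $\p$ is replaced by a prime above it. Until the end of Proposition \ref{engine} we fix $\p,\varphi,J$ and assume
\begin{equation}\label{standing}
\bar\alpha\notin P_{\bar f}.
\end{equation}
Implied constants may depend on $K,f,\alpha,\p,\varphi$ and $J$, and on nothing else.

A \emph{vertex} of level $n$ is a point of $f^{-n}(\alpha)$, taken together with its level. Its \emph{children} are its preimages. We write $T_\beta$ for the tree formed by $\beta$ and its descendants, and use \emph{depth} for the distance from $\beta$ in $T_\beta$. All vertices have height $O(1)$.

Let $\fP$ be a prime of $K_\infty(f,\alpha)$ above $\p$. By \eqref{standing} each vertex is $\fP$-integral and has $d$ children, and reduction modulo $\fP$ is injective on each level. Hence $\fP$ is unramified over $\p$ and has a Frobenius element $\sigma_\fP$. Let $\Prob$ be the Galois-invariant probability measure on the set of these primes.

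Put $\varphi_i:=f_*^i\varphi$. For each vertex $v$ and each $i\geq0$,
\begin{equation}\label{roots}
\varphi_i(v)\equiv1 \bmod \fP\ \text{ for all }\fP,\qquad \varphi_i(v)\text{ is a $q$-th power in }K(f^{-i-J}(v)).
\end{equation}
The first assertion follows from Proposition \ref{phi}(2). The second follows from (1) by specialization: as the preimages of $t$ specialize to distinct points, they generate the residue field.

Fix an integer $\rho\geq4$ such that
\begin{equation}\label{rho}
q^{\rho}\geq(3\cdot d!^{12})^8 .
\end{equation}
A \emph{pattern of depth $k$} in $T_\beta$ consists of the following data.
\begin{itemize}
\item A set $X\ni\beta$ of vertices of depth at most $k$, closed under taking parents in $T_\beta$, such that for each $\ell$ the set $X_\ell$ of its elements of depth $\ell$ has size at most $8$.
\item A set $\Lambda\subseteq\{1,\dots,k\}$, any two elements of which differ by at least $4$.
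\item For each $\ell\in\Lambda$ and $0\leq i<\rho$, a non-zero function $a_{\ell,i}:X_\ell\to\mathbb{Z}\cap(-q,q)$ and an element $w_{\ell,i}$ with
$$w_{\ell,i}^q=\prod_{v\in X_\ell}\varphi_i(v)^{a_{\ell,i}(v)}.$$
\end{itemize}
By \eqref{roots}, each $w_{\ell,i}$ lies in $K_\infty(f,\alpha)$ and is congruent modulo each $\fP$ to a $q$-th root of unity.

\begin{proposition}\label{unbiased}
There is $C_1\geq1$ and, for each $k\geq1$, a set $\mathcal{E}_k\subseteq\Kb$ of size at most $\exp(C_1k)$, with the following property. If $\beta\notin\mathcal{E}_k$ is a vertex of level at least $C_1k$, then every pattern of depth $k$ in $T_\beta$ satisfies
$$\Prob\big(w_{\ell,i}\equiv1\bmod\fP\ \text{ for all }\ell,i\big)\leq C_1\,d^{8k}\,q^{-\rho\#\Lambda}.$$
\end{proposition}
\begin{proof}
Patterns also make sense in the tree $T_t$ of iterated preimages of $t$ in $\overline{K(t)}$. There are $\exp(O(k))$ of them, since there are boundedly many choices at each depth. Extend $t\mapsto\beta$ to a place of $\overline{K(t)}$ over $\Kb$. It maps $T_t$ isomorphically onto $T_\beta$, and every pattern in $T_\beta$ is the image of a pattern in $T_t$. It is therefore enough to fix one pattern in $T_t$ and to prove the bound for its specializations, excluding $\exp(O(k))$ values of $\beta$.

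Denote the $q$-th roots in this pattern by $W_1,\dots,W_Q$, where $Q=\rho\#\Lambda=O(k)$. Put
$$\Omega_0:=K(X),\quad \Omega:=\Omega_0(W_1,\dots,W_Q),\quad n_0:=[\Omega_0:K(t)],\quad n:=[\Omega:K(t)].$$
Then $n_0\leq d^{8k}$ and $n\leq\exp(O(k))$.

\emph{Step 1: we have $n\geq q^Q$.} Fix $j$ and consider the pairs $(\ell,i)$ with $\ell+i=j$. Extend $a_{\ell,i}$ by zero to all vertices of depth $\ell$. The $q$-th power of the corresponding root is
$$\prod_{x\in f^{-j}(t)}\varphi(x)^{a_{\ell,i}(f^i(x))}.$$
These exponent vectors are independent modulo $q$. Indeed, consider the largest $\ell$ occurring in a relation. Modulo $q$, the function $a_{\ell,i}$ would vanish or depend only on the ancestor of depth $\ell-4$. The size of its support would then be divisible by $d^4>8$, whereas it lies between $1$ and $8$. By Proposition \ref{phi}(3), each root with $\ell+i=j$ thus contributes a factor $q$ to the degree over $B_j$. The roots with $\ell+i<j$ lie in $B_j$. Multiplying over $j$ gives $n\geq q^Q$.

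\emph{Step 2: an auxiliary function.} Let $M=d^s$ be the least power of $d$ with $M\geq kn$, so that $s=O(k)$. The $M$ functions
$$b=\prod_{0\leq j<s}f^j(t)^{\epsilon_j}\qquad(0\leq\epsilon_j<d)$$
form a basis of $K(t)$ over $K(f^s(t))$. Choose a basis of $\Omega$ over $K(t)$ consisting of monomials in the elements of $X\setminus\{t\}$, with exponents less than $d$, and in the $W_j$, with exponents less than $q$. Its products with the functions $b$ form a set $\mathcal{B}$ of $nM$ elements, linearly independent over $K$.

Let $\mathcal{O}\subseteq K$ be the local ring at $\p$, let $\pi$ be a uniformizer, and put $\psi_j:=(W_j^q-1)/\pi\in\Omega_0$. For $A$ in the $\mathbb{Z}$-span of $\mathcal{B}$, define $A^\flat\in\Omega_0$ by replacing each $W_j$ with
$$\sum_{0\leq i<n}\binom{1/q}{i}\pi^i\psi_j^i\ \in\ \mathcal{O}[\psi_j].$$
Let $\mathcal{N}$ be the $\mathcal{O}$-module spanned by the products of a function $b$, a monomial in $X\setminus\{t\}$ with exponents less than $d$, and a monomial in the $\psi_j$ with exponents less than $qn$. The map $A\mapsto A^\flat$ is additive and takes values in $\mathcal{N}$.

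On the curve with function field $\Omega_0$, with degrees counted over $K$, the function $f^j(t)$ has degree $n_0d^j$. Each element of $X$ has degree at most $n_0$, and each $\psi_j$ has degree $O(n_0)$. So $\mathcal{N}$ lies in the Riemann--Roch space of an effective divisor of degree at most $n_0(M+O(kn))=O(n_0M)$. The constant field of $\Omega_0$ has degree at most $n_0$ over $K$. Hence $\mathcal{N}$ is free of rank $O(n_0M)$, and
$$\log\#(\mathcal{N}/\pi^n\mathcal{N})=O(n_0\cdot nM).$$
By the pigeonhole principle there is a non-zero combination $A$ of $\mathcal{B}$, with integer coefficients of size at most $\exp(O(n_0))$, such that $A^\flat\in\pi^n\mathcal{N}$.

\emph{Step 3: specialization.} As a function in $\Omega$, the element $A$ has degree at most $\exp(O(k))$. We exclude the values of $t$ lying below its zeros. Let $\beta$ be any other vertex, of level at least $s$. Let $\xi\neq0$ and $w_j$ be the specializations of $A$ and $W_j$. The elements of $X$ and the $f^j(t)$ with $j<s$ specialize to vertices. Thus $\xi$ is a polynomial in $O(k)$ numbers of height $O(1)$, of bounded degree in each of them, and
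$$h(\xi)\leq\log(nM)+O(n_0)+O(k)=O(d^{8k}).$$

Let $\fP$ be a prime with $w_j\equiv1\bmod\fP$ for all $j$. As $\fP$ is unramified, the specializations of the $\psi_j$ are $\fP$-integral, and so are those of all elements of $\mathcal{N}$. Moreover $w_j$ is the only $q$-th root of $w_j^q$ congruent to $1$, so it is the $\fP$-adic sum of the binomial series. Hence $\xi$ is congruent modulo $\pi^n$ to the specialization of $A^\flat$, which gives $v_\fP(\xi)\geq n$. If these primes have measure $\theta$, then
$$h(\xi)=h(1/\xi)\geq \theta\, n\,\frac{\log\#\F_\p}{[K:\mathbb{Q}]}.$$
Therefore $\theta=O(d^{8k}/n)$, and Step 1 completes the proof.
\end{proof}

We turn to the group theory. Put $L:=\rho+J$. Given a vertex $\beta$ and $k\geq1$, let
$$\Gamma:=\Gal\big(K(f^{-k-L}(\beta))/K(\beta)\big)$$
and let $S$ be a Sylow $q$-subgroup of $\Gamma$. Identify the group of $q$-th roots of unity with $\F_q$. For $v\in T_\beta$ of depth at most $k$ and $0\leq i<\rho$, the action on a $q$-th root of $\varphi_i(v)$ defines a character $\chi_{v,i}$ of the stabilizer of $v$ in $\Gamma$, with values in $\F_q$. By \eqref{roots}, an element on which $\chi_{v,i}$ is non-zero moves some vertex $L$ levels below $v$.

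If $\tau\in\Gamma$ fixes both $v$ and $gv$, then $[\tau,g]:=\tau^{-1}g^{-1}\tau g$ fixes $v$, and
\begin{equation}\label{comm}
\chi_{v,i}([\tau,g])=\chi_{gv,i}(\tau)-\chi_{v,i}(\tau).
\end{equation}

Let $Y$ be a set of vertices of $T_\beta$ of the same depth as $v$, with $v\notin Y$. We call $(v,Y)$ \emph{free} if there are $i<\rho$ and $\tau\in S$, fixing $v$ and each element of $Y$, such that $\chi_{v,i}(\tau)\neq0$ and $\chi_{y,i}(\tau)=0$ for all $y\in Y$.

\begin{proposition}\label{relation}
Let $E(v,Y)$ be generated over $K(\beta)$ by the children of all proper ancestors in $T_\beta$ of the elements of $\{v\}\cup Y$. If $(v,Y)$ is not free, then for each $i<\rho$ there are integers $0\leq a_y<q$ such that $\varphi_i(v)\prod_{y\in Y}\varphi_i(y)^{a_y}$ is a $q$-th power in $E(v,Y)$.
\end{proposition}
\begin{proof}
Adjoining the children of one vertex at a time, we reach $E(v,Y)$ from $K(\beta)$ by a tower of Galois extensions. The corresponding subgroup $H\leq\Gamma$ is therefore subnormal, so $S\cap H$ is a Sylow $q$-subgroup of $H$. Consequently $H$ and $S\cap H$ have the same image under any homomorphism from $H$ to an $\F_q$-vector space. As $(v,Y)$ is not free, $\chi_{v,i}$ vanishes on the common kernel in $H$ of the $\chi_{y,i}$. So $\chi_{v,i}+\sum a_y\chi_{y,i}=0$ on $H$ for suitable $a_y$, which is the assertion.
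\end{proof}

Call a vertex $\beta$ \emph{active at $\fP$} if some power of $\sigma_\fP$ fixes $\beta$ and moves one of its children. Let $\theta(\beta)$ be the measure of the set of such $\fP$. For any fixed $\fP$, it is also the proportion of the conjugates of $\beta$ that are active at $\fP$.

\begin{proposition}\label{engine}
There is $c_1>0$ such that the following holds for all sufficiently large $k$. If $\beta\notin\mathcal{E}_k$ is a vertex of level $m\geq C_1k$ with $\theta(\beta)\geq e^{-k}$, then
$$D_{m+2k}(f,\alpha)\geq\exp(\exp(c_1k)).$$
\end{proposition}
\begin{proof}
There is a child $u$ of $\beta$ such that, for a set of primes $\fP$ of measure at least $e^{-k}/d$, some power of $\sigma_\fP$ fixes $\beta$ and moves $u$.

\emph{Step 1: a walk down the tree.} A state consists of a vertex $v\in T_u$ and a list of at most three elements of $S$, each of which moves $v$. We start from $u$ and the empty list. As long as $v$ has depth at most $k$ in $T_\beta$, we let $Y$ be the set of images of $v$ under the list, and we test whether $(v,Y)$ is free.

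If it is not, we keep the list and replace $v$ by any descendant four levels below it. If it is free, with witnesses $i$ and $\tau$, we make one of the following moves.
\begin{enumerate}
\item[(A)] The list is empty. We pass to a vertex $L$ levels below $v$ that is moved by $\tau$, and to the list $(\tau)$.
\item[(B)] The list is $(g)$. By \eqref{comm}, the element $g':=[\tau,g]$ fixes $v$ and $\chi_{v,i}(g')\neq0$. We pass to a vertex $L$ levels below $v$ that is moved by $g'$, and to the list $(g,g',g'g)$. This is a state, because $g$ and $g'g$ send the new vertex out of $T_v$.
\item[(C)] The list is $(g,g',g'g)$. By \eqref{comm}, the element $\tau':=[\tau,g']$ fixes $v$ and $gv$, with $\chi_{v,i}(\tau')\neq0$ and $\chi_{gv,i}(\tau')=0$. By \eqref{comm} again, $g'':=[\tau',g]$ fixes $v$ and $\chi_{v,i}(g'')\neq0$. We pass to a vertex $L$ levels below $v$ that is moved by $g''$, and to the list $(g'')$.
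\end{enumerate}
Move (A) occurs at most once, and after it (B) and (C) alternate. Let $s$ be the number of free pairs met, and let $\Lambda$ be the set of depths of the other pairs tested. The walk starts at depth $1$ and ends beyond depth $k$, so
\begin{equation}\label{length}
Ls+4\#\Lambda\geq k.
\end{equation}

Let $X'$ consist of the vertices in all tested pairs and their ancestors in $T_\beta$. Consider the stretch of the walk following a move (A) or (C), made at a vertex $v_0$, up to the next move (C) or the end. Its lists involve at most three elements $g,g',g'g$, all of which fix $v_0$. Hence the vertices off the path of the walk that it contributes to $X'$ lie strictly below $v_0$, at depths within this stretch, and there are at most three at each depth. So $X'$ has at most four vertices of each depth, and $X'\setminus\{\beta\}\subseteq T_u$.

\emph{Step 2: many pairs are free.} Let $E$ be generated over $K(\beta)$ by the children of the elements of $X'$ of depth less than $k$. Then $E$ contains $X'$, and $[E:K(\beta)]\leq d!^{4k}$. For $\ell\in\Lambda$ and $i<\rho$, Proposition \ref{relation} gives $z_{\ell,i}\in E$ with
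$$z_{\ell,i}^q=\varphi_i(v)\prod_{y\in Y}\varphi_i(y)^{a_y},$$
where $(v,Y)$ is the pair tested at depth $\ell$.

By the pigeonhole principle there is one $K(\beta)$-embedding $\iota$ of $E$, with $\iota(u)\neq u$, that is the restriction of a power of $\sigma_\fP$ for a set of primes $\fP$ of measure at least $e^{-k}d^{-1}d!^{-4k}$. Let $\fP$ be such a prime. By \eqref{roots}, $z_{\ell,i}$ is congruent modulo $\fP$ to a $q$-th root of unity, and these lie in $K$. Therefore
$$w_{\ell,i}:=\iota(z_{\ell,i})/z_{\ell,i}\equiv1\bmod\fP .$$
The $w_{\ell,i}$ form a pattern of depth $k$ with $X:=X'\cup\iota(X')$. Its exponent functions are non-zero and take values in $(-q,q)$, because $T_u$ and $T_{\iota(u)}$ are disjoint. Proposition \ref{unbiased} now gives
$$e^{-k}d^{-1}d!^{-4k}\leq C_1d^{8k}q^{-\rho\#\Lambda}.$$
For large $k$ this implies $q^{\rho\#\Lambda}\leq(3\cdot d!^{12})^k$. Hence $\#\Lambda\leq k/8$ by \eqref{rho}, and $s\geq k/(2L)$ by \eqref{length}.

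\emph{Step 3: the order of $S$.} Let $S^{(j)}$ denote the derived series of $S$. If $g\in S^{(j)}$, then $g'$ and $\tau'$ lie in the normal subgroup $S^{(j)}$, so $g''\in S^{(j+1)}$. Move (C) is made $j:=\lfloor(s-1)/2\rfloor$ times, and each time it produces a non-trivial element. Thus $S^{(j)}\neq1$.

The group $S^{(j)}$ is contained in the $2^j$-th term of the lower central series. As $S$ is a $q$-group, that series decreases strictly until it reaches $1$. So $\#S\geq q^{2^j}$. For $k\geq L$ the group $\Gamma$ is a subquotient of $G_{m+2k}(f,\alpha)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\p$ as in Proposition \ref{phi}, such that three distinct points in the backward orbit of $\alpha$ remain distinct modulo a prime above $\p$. The backward orbit of $\bar\alpha$ is then infinite. Indeed, all points of a finite backward orbit are totally ramified, so there are at most two of them by the Riemann--Hurwitz formula.

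Since $P_{\bar f}$ is finite, some $\alpha'\in f^{-j_1}(\alpha)$ has reduction outside $P_{\bar f}$. We have $D_{N+j_1}(f,\alpha)\geq D_N(f,\alpha')$, the latter taken over $K(\alpha')$. So we may assume \eqref{standing}.

Fix $\fP$, and let $\theta_j$ be the proportion of the vertices of level $j$ that are active at $\fP$. The length of the $\sigma_\fP$-cycle of a vertex is the degree of its reduction over $\F_\p$. On level $m$ this degree is at most $d^m$, and it does not change from an inactive vertex to its children. Hence, for $n>m$, at most $2(\#\F_\p)^{d^m}$ vertices of level $n$ have no active ancestor on the levels $m,\dots,n-1$. For $n=C_2d^m$, with $C_2$ a suitable integer, this is at most half of level $n$. Thus
$$\sum_{m\leq j<C_2d^m}\theta_j\geq\tfrac12 ,$$
and for $m\geq3$ some $j$ in this range has $\theta_j\geq j^{-2}$.

The average of $\theta(\beta)$ over level $j$ is $\theta_j$. So at least $d^j/(2j^2)$ vertices of that level have $\theta(\beta)\geq1/(2j^2)$. Put $k:=\lfloor j/(4C_1)\rfloor$. If $m$ is large, then $1/(2j^2)\geq e^{-k}$ and $\#\mathcal{E}_k\leq e^{j/4}<d^j/(2j^2)$. Proposition \ref{engine} therefore applies to one of these vertices. It gives the required bound for $N:=j+2k$, which lies in $[m,2C_2d^m]$.
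\end{proof}

\section{Proof of Theorem \ref{amplify}}
The point of this section is that a single active vertex with many conjugates is enough. If few of its conjugates are active, then a power of Frobenius has small support, and this also makes the group large.

\begin{proposition}\label{local}
Let $\p$ be as in Proposition \ref{phi} and assume \eqref{standing}. Write $r_N:=r_N(f,\alpha,\p)$. There is $c>0$ such that $D_N(f,\alpha)\geq\exp(r_N^c)$ whenever $r_N$ is sufficiently large.
\end{proposition}
\begin{proof}
Fix $\fP$. The integer $r_n$ is the order of $\sigma_\fP$ on level $n$. The cycle length of a vertex is that of its parent times an integer at most $d$. So all prime factors of $r_N$ are at most $d$, and for some prime $l$ the $l$-part of $r_N$ is at least $r_N^{1/d}$. Write $r_n'$ for the $l$-part of $r_n$, and put $R:=(r_N')^{1/2}$. We have $r'_0=1$ and $r_{n+1}'\leq dr_n'$. Let $m$ satisfy $r'_m<R\leq r'_{m+1}$. Then
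$$m+1\geq\log_dR,\qquad N-m\geq\log_dR .$$

The element $g:=\sigma_\fP^{r_m}$ fixes level $m$ and moves a vertex of level $m+1$ whose cycle length is at least $R$. Let $\beta$ be the parent of that vertex and $Z$ the Galois orbit of $\beta$, so that $\#Z\geq R/d$. Put $k:=\lfloor(\log_dR)/(4C_1)\rfloor$. For large $R$ we have $m\geq C_1k$, $m+2k\leq N$ and $\#\mathcal{E}_k<\#Z$.

If $\theta(\beta)\geq e^{-k}$, we apply Proposition \ref{engine} to a conjugate of $\beta$ outside $\mathcal{E}_k$. It gives $D_N(f,\alpha)\geq\exp(\exp(c_1k))$.

Suppose instead that $\theta(\beta)<e^{-k}$. For a conjugate $g'$ of $g$, let $Z(g')$ be the set of vertices in $Z$ having a child moved by $g'$. These sets cover $Z$, and each has fewer than $e^{-k}\#Z$ elements. So there are conjugates $g_1,\dots,g_s$, with $s\geq e^k$, such that no $Z(g_j)$ is contained in the union of the preceding ones. On level $m+1$, no $g_j$ then lies in the group generated by $g_1,\dots,g_{j-1}$. Hence $D_N(f,\alpha)\geq D_{m+1}(f,\alpha)\geq2^{e^k}$.

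In both cases the result follows, since $k\gg\log r_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amplify}]
The field extensions and the conjugation made in Section 2 depend only on $f$. For all but finitely many primes they change $r_N$ by a bounded factor. So let $\p$ be as in Proposition \ref{phi}. By Proposition \ref{local} we may assume that $\bar\alpha\in P_{\bar f}$.

Let $\bar\alpha_1,\dots,\bar\alpha_s$ be the points of the finite set $\bar f^{-1}(P_{\bar f})\setminus P_{\bar f}$ that lie in the backward orbit of $\bar\alpha$. Each point of $\bar f^{-N}(\bar\alpha)$ is either $\F_\p$-rational or lies in some $\bar f^{-j}(\bar\alpha_i)$ with $j\leq N$. If $s=0$ there is nothing to prove. Otherwise lift $\bar\alpha_i$ to $\alpha_i\in f^{-j_i}(\alpha)$, and let $\p_i$ be the corresponding prime of $K(\alpha_i)$. Passing from one level to the next multiplies the order of Frobenius by at most $d!$. So for large $N$ we have
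$$r_N(f,\alpha,\p)\ll\prod_{i=1}^s r_{N-j_i}(f,\alpha_i,\p_i),\qquad D_N(f,\alpha)\geq D_{N-j_i}(f,\alpha_i),$$
the quantities on the right being taken over $K(\alpha_i)$. Each $\alpha_i$ satisfies \eqref{standing}. We conclude by applying Proposition \ref{local} to the largest factor of the product, and decreasing $c$ to cover bounded values of $r_N$.
\end{proof}

\section{Proof of Theorem \ref{all}}
The following construction of roots of unity originates in \cite{ABCCF}. It was given for unicritical polynomials in \cite[Proposition 3.1]{Pagano} and extended to rational maps in \cite{HJ}. We include the short proof because we need the rate of growth.

\begin{proposition}\label{cyclotomic}
Let $\F$ be a finite field of characteristic prime to $\nu\geq2$. Let $F\in\F(x^\nu)$ be non-constant, with $0$ and $\infty$ periodic, and let $a\in\PP(\F)$ have infinite backward orbit. There is $c>0$ such that $[\F(F^{-N}(a)):\F]\geq\exp(cN)$ for all large $N$.
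\end{proposition}
\begin{proof}
Let $F^{n}$ fix $0$ and $\infty$. Write $F^{n}=U(x^\nu)/V(x^\nu)$ with $U,V$ coprime polynomials and $U$ monic. Then $U(0)=0$, $V(0)\neq0$ and $\deg U>\deg V$.

For $\beta\neq0,\infty$, the product of the roots of $U-\beta V$ is $\kappa_1\beta$, where $\kappa_1=\pm V(0)$. So $\kappa_1\beta$ is the $\nu$-th power of a product of $\deg U$ elements of $F^{-n}(\beta)$, none of which is $0$ or $\infty$. By induction there are $\kappa_i\in\F^*$, independent of $\beta$, such that $\kappa_i\beta$ is the $\nu^i$-th power of a product of $(\deg U)^i$ elements of $F^{-in}(\beta)$.

Choose $j\geq1$ and $\beta\in F^{-j}(a)\setminus\{0,\infty\}$, and let $\zeta$ be a primitive $\nu$-th root of unity. Then $\zeta\beta\in F^{-j}(a)$ too. Taking the ratio, we find that $\zeta$ is a $\nu^i$-th power in $\F(F^{-j-in}(a))$. For a prime $l\mid\nu$, this field thus contains an element of order $l^{i}$. The multiplicative order of $\#\F$ modulo $l^i$ is $\gg l^i$, and the claim follows.
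\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Proposition \ref{examples}, $f$ has infinite rank. We use Silverman's theorem \cite{Sil93}: if a map of degree at least $2$ over $K$ has a second iterate that is not a polynomial, then for each finite set $\Sigma$ of places, every orbit in $\PP(K)$ contains only finitely many $\Sigma$-integers. It applies to $1/f(1/x)$, because $0$ is not periodic for $f$. It shows that there are infinitely many primes $\p$ such that $f^n(0)\equiv0\bmod\p$ for some $n\geq1$.

Choose such a prime for which Theorem \ref{amplify} holds, whose residue characteristic exceeds $d$, and for which $\bar\alpha$ has infinite backward orbit. As in the proof of Theorem \ref{main}, the last condition excludes only finitely many primes. Both $0$ and $\infty$ are periodic for $\bar f$, so $r_N(f,\alpha,\p)$ grows exponentially by Proposition \ref{cyclotomic}. Theorem \ref{amplify} gives the result.
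\end{proof}

\end{document}
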